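\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{Card}

\begin{document}

\title{A Characterisation of Wepable Inner Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inner function is \emph{wepable} if it divides an inner function with the Weak Embedding Property. Borichev, Nicolau and Thomas showed that singular measures supported on a Beurling--Carleson set give wepable functions. We characterise all wepable inner functions by the finiteness of a nonlinear dyadic entropy, which depends on the choice of a gauge. We also prove that the wepable functions form a complete analytic set, so that no Borel condition can replace this criterion.

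The criterion shows that the inner factor of every Hardy space function with some positive order of smoothness in the mean is wepable. It also settles two open questions. A sequence of point masses gives a wepable function for every choice of their positions if and only if it is $q$-summable for some $q<1$, and there is a Blaschke product with the Sharp Invertibility Property which is not wepable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.}

Let $\Theta$ be an inner function in the unit disc $\D$. Up to a unimodular constant, $\Theta=BS_\mu$, where $B$ is the Blaschke product with zeros $Z(\Theta)=(z_n)_n$, $\mu$ is a positive singular measure on $\T=\partial\D$, and
$$
S_\mu(z)=\exp\Bigl(-\int_\T\frac{\xi+z}{\xi-z}\,d\mu(\xi)\Bigr).
$$
Write $\rho(z,w)=|z-w|/|1-\bar wz|$. The function $\Theta$ has the \emph{Weak Embedding Property} (WEP) if
$$
\eta_\Theta(\eps):=\inf\{|\Theta(z)|:\rho(z,Z(\Theta))>\eps\}>0,\qquad 0<\eps<1.
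$$
This notion is due to Gorkin, Mortini and Nikolski \cite{GMN}. They proved that it holds exactly when $Z(\Theta)$ is dense in the maximal ideal space of $H^\infty/\Theta H^\infty$.

\subsection{Wepable functions.}

One calls $\Theta$ \emph{wepable} if $\Theta\Theta_1$ has the WEP for some inner function $\Theta_1$. The first non-wepable functions were found by Borichev \cite{Bo}. He showed that the area condition
\begin{equation}\label{area}
\int_{\{|\Theta|<c\}}\frac{dA(z)}{1-|z|}<\infty\qquad\text{for some }c\in(0,1)
\end{equation}
is necessary for wepability, and that it is not sufficient.

Let $m$ be normalised length on $\T$, and write $|E|=m(E)$. A closed set $E\subset\T$ is a \emph{Beurling--Carleson set} if $\log\dist(\cdot,E)\in L^1(m)$. Equivalently, the dyadic arcs which meet $E$ have finite total length \cite[Lemma~1]{BNT}. The main result of Borichev, Nicolau and Thomas \cite[Theorem~1]{BNT} is that a closed set $E$ is of this kind if and only if $S_\mu$ is wepable for all singular measures $\mu$ supported on $E$. Later, Ivrii and Nicolau \cite{IN} proved that if $S_\mu$ satisfies \eqref{area}, then $\mu$ is concentrated on a countable union of Beurling--Carleson sets. These results leave open which individual functions are wepable, even for atomic measures.

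\subsection{A necessary and sufficient condition.}

We identify $\T$ with $[0,1)$. Let $\cD_n$ be the family of the arcs $[k2^{-n},(k+1)2^{-n})$, $0\le k<2^n$, said to be of generation $n$, and let $\cD=\bigcup_{n\ge0}\cD_n$. For $J\in\cD$ denote by $J_-$ and $J_+$ its left and right halves, and set
$$
Q(J)=\{r\xi:\xi\in J,\ 1-|J|\le r\le1\}.
$$
Note that $Q(J)$ contains $J$. The \emph{density} of a finite positive measure $\nu$ on $\overline\D$ is $d_\nu(J)=\nu(Q(J))/|J|$. We write $d_\Theta$ for the density of
$$
\sigma_\Theta=\mu+\sum_n(1-|z_n|)\delta_{z_n}.
$$
For a function $D$ on $\cD$ put
$$
\cL D(J)=D(J)-\tfrac12\bigl(D(J_-)+D(J_+)\bigr).
$$

\begin{definition}
A function $D:\cD\to[0,\infty)$ is \emph{admissible} if $\cL D\ge0$ and, for every $N$, the function $D$ is bounded on $\{J:\cL D(J)\le N\}$.
\end{definition}

By a \emph{gauge} we mean a continuous, nondecreasing, unbounded function $f:[0,\infty)\to[0,\infty)$. A function $D\ge0$ is admissible if and only if $\cL D\ge f(D)$ for some gauge $f$. Indeed, for admissible $D$ one can take any gauge lying below $x\mapsto\inf\{\cL D(J):D(J)\ge x\}$.

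Given a nondecreasing $f\ge0$ and $n\ge0$, put $e_n=0$ on the arcs of generation at least $n$, and define $e_n$ on the longer arcs recursively by
\begin{equation}\label{rec}
e_n(J)=a+f\bigl(d_\Theta(J)+a\bigr),\qquad a=\tfrac12\bigl(e_n(J_-)+e_n(J_+)\bigr).
\end{equation}
By induction, $e_n\le e_{n+1}$. We call $\cE_f(\Theta)=\lim_n e_n(\T)$ the \emph{$f$-entropy} of $\Theta$. To explain the name, let $f$ be the indicator function of $(0,\infty)$. Then $\cE_f(S_\mu)=\sum_{\mu(J)>0}|J|$, which is finite exactly when $\supp\mu$ is a Beurling--Carleson set.

\begin{theorem}\label{thmchar}
Let $\Theta$ be an inner function. The following conditions are equivalent:

{\rm (a)} $\Theta$ is wepable;

{\rm (b)} $d_\Theta\le D$ for some admissible function $D$;

{\rm (c)} $\cE_f(\Theta)<\infty$ for some gauge $f$.
\end{theorem}

\subsection{Results about smoothness.}

If $\supp\mu$ is a Beurling--Carleson set, then $S_\mu$ is the inner factor of a function smooth up to the boundary \cite{TW}. Thus the next theorem contains the sufficiency part of \cite[Theorem~1]{BNT}. It allows zeros, as well as measures of full support.

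\begin{theorem}\label{thmsmooth}
Let $0<p<\infty$ and $g\in H^p$, $g\not\equiv0$. Suppose that for some $s>0$,
\begin{equation}\label{smooth}
\int_\T|g(e^{i\tau}\xi)-g(\xi)|^p\,dm(\xi)=O(|\tau|^s).
\end{equation}
Then the inner factor of $g$ is wepable.
\end{theorem}

This applies to the H\"older classes, to the Dirichlet space, and to all $g$ with $\sum n^s|\hat g(n)|^2<\infty$ for some $s>0$. The lemma behind Theorem~\ref{thmsmooth} also shows that the exponent in \eqref{area} is the critical one.

\begin{corollary}\label{corarea}
An inner function $\Theta$ is wepable if
\begin{equation}\label{areaeps}
\int_{\{|\Theta|<c\}}\frac{dA(z)}{(1-|z|)^{1+\eps}}<\infty\qquad\text{for some }c,\eps\in(0,1).
\end{equation}
In particular, it is wepable if $\Theta'\in H^p$ for some $p>0$.
\end{corollary}

For singular inner functions, wepability and membership of the derivative in the Nevanlinna class $\mathcal N$ both lie between the Beurling--Carleson support condition and \eqref{area}; see \cite{IN}. The second property does not imply the first, and the powers in \eqref{smooth} cannot be replaced by a function which decays more slowly than all of them.

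\begin{proposition}\label{propsharp}
Let $\omega$ be positive and nondecreasing on $(0,\pi]$, and let $\omega(\tau)/\tau^s\to\infty$ as $\tau\to0$, for every $s>0$. There is a non-wepable atomic singular inner function $S$ such that $S'\in\mathcal N$ and
$$
\int_\T|S(e^{i\tau}\xi)-S(\xi)|\,dm(\xi)\le\omega(|\tau|),\qquad 0<|\tau|\le\pi.
$$
\end{proposition}

\subsection{Results about point masses and sharp invertibility.}

By \cite[Theorem~3]{BNT}, a nonincreasing sequence of masses with $b_k\asymp\sum_{j\ge k}b_j$ gives a wepable function wherever the atoms are placed. Such sequences decay exponentially. The same paper points out non-wepable examples with masses of order $1/(k\log^2k)$, and asks which rates of decay force wepability. Here is the answer.

\begin{theorem}\label{thmatom}
Let $(b_k)_{k\ge1}$ be a summable sequence in $(0,1]$. The following conditions are equivalent:

{\rm (a)} $S_\mu$ is wepable whenever $\mu=\sum b_k\delta_{\xi_k}$ with distinct $\xi_k\in\T$;

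{\rm (b)} Every Blaschke product whose zeros satisfy $1-|z_k|=b_k$ is wepable;

{\rm (c)} $\sum b_k^q<\infty$ for some $q\in(0,1)$.
\end{theorem}

The restriction $b_k\le1$ is needed only to make sense of (b).

Borichev, Nicolau, Ouna\"{\i}es and Thomas \cite{BNOT} introduced the \emph{Sharp Invertibility Property} (SIP), a nearly isometric form of norm controlled inversion in $H^\infty/\Theta H^\infty$. They proved that $\Theta$ has the SIP if and only if $\eta_\Theta(r)\to1$ as $r\to1$. At the end of their introduction they ask whether all such functions are wepable. The answer is negative.

\begin{theorem}\label{thmsip}
There is a non-wepable Blaschke product $B$ such that $\lim_{r\to1}\eta_B(r)=1$.
\end{theorem}

\subsection{Results about the form of the criterion.}

It is natural to look for a version of Theorem~\ref{thmchar} with no auxiliary function $D$ or $f$, for instance the convergence of an integral like \eqref{area}. Our last result rules this out. On the set of inner functions, locally uniform convergence coincides with convergence in $H^2$, and makes this set a Polish space. A subset of a Polish space is \emph{complete analytic} if it is analytic and every analytic subset of the Baire space is its preimage under some continuous map. Such a set is not Borel; see \cite{Ke}.

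\begin{theorem}\label{thmborel}
The set of wepable inner functions and the set of wepable singular inner functions are complete analytic.
\end{theorem}

Hence wepability is not a countable Boolean combination of conditions $\Phi(\Theta)<\infty$ with Borel functionals $\Phi$. In particular, no countable family of gauges suffices in Theorem~\ref{thmchar}\,(c). This way of excluding simple characterisations is modelled on the theorem of Kaufman and Solovay about closed sets of uniqueness; see \cite{KL}.

\subsection{Organization of the paper.}

Theorem~\ref{thmchar} is proved in Section~\ref{secchar}, and everything else is derived from it. Section~\ref{secsmooth} contains the proofs of Theorem~\ref{thmsmooth} and Corollary~\ref{corarea}, and Section~\ref{secatom} those of Theorem~\ref{thmatom} and Proposition~\ref{propsharp}. Theorems~\ref{thmsip} and~\ref{thmborel} are proved in Sections~\ref{secsip} and~\ref{secborel}.

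Two ideas are taken from earlier work on the WEP. The first is to obtain the WEP by spreading zeros over Whitney boxes with slowly growing density, as in \cite[Proposition~3]{Bo} and \cite{BNT}. The second is that the zeros which one has to add can force further zeros at larger scales. One step of this process appears in \cite[Proposition~6]{Bo}, and our examples iterate it.

For $J\in\cD$ with centre $\xi_J$, let $z_J=(1-|J|)\xi_J$ and
$$
T(J)=Q(J)\setminus\bigl(Q(J_-)\cup Q(J_+)\bigr).
$$
The sets $T(J)$ form a partition of $\D$, $z_J\in T(J)$, and
$$
\cL d_\nu(J)=\nu(T(J))/|J|\ge0.
$$
Set
$$
K(z,w)=\frac{1-|z|^2}{|1-\bar wz|^2},\qquad V_\nu(z)=\int_{\overline\D}K(z,w)\,d\nu(w),\qquad V_\Theta=V_{\sigma_\Theta},
$$
and $\kappa(z,w)=1-\rho(z,w)^2=(1-|w|^2)K(z,w)$. We have $\log(1/\rho)\ge\kappa/2$, and $\log(1/\rho)\le C(\eps)\kappa$ when $\rho\ge\eps$. Therefore
\begin{align}
\log|\Theta(z)|^{-1}&\ge\tfrac12V_\Theta(z)\gtrsim d_\Theta(J),&& z\in T(J),\label{lower}\\
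\log|\Theta(z)|^{-1}&\le C(\eps)V_\Theta(z),&&\rho(z,Z(\Theta))\ge\eps.\label{upper}
\end{align}
If $\rho(z,z')\le r<1$, then $K(z,w)\le C(r)K(z',w)$ for all $w\in\overline\D$. The same follows for $V_\nu$, and for $\kappa$ in either variable. We refer to these facts as Harnack's inequality. They hold with absolute constants when $z,z'$ lie in the same $T(J)$.

\section{Proof of Theorem~\ref{thmchar}}\label{secchar}

The main difficulty is that $V_\nu(z_J)$ can be much larger than $d_\nu(J)$, because of the mass outside $Q(J)$. We first deal with the mass which is close to a given point. For $z\in\D$ and $M\ge1$ let
$$
R(z,M)=\{w\in\overline\D:|1-\bar wz|\le M(1-|z|)\}.
$$

\begin{lemma}\label{lemcover}
For each $M\ge1$ there is $r(M)<1$ with the following property. Given $z\in\D$ and a finite positive measure $\nu$ on $\overline\D$, there is $J\in\cD$ such that
$$
\rho(z,z_J)\le r(M),\qquad d_\nu(J)\ge\frac{\nu(R(z,M))}{4M(1-|z|)}.
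$$
\end{lemma}

\begin{proof}
Let $y=1-|z|$. If $My\ge1$, take $J=\T$. Otherwise choose $n$ with $My\le2^{-n}<2My$. Every $w\in R(z,M)$ satisfies $1-|w|\le My$ and $\bigl|w/|w|-z/|z|\bigr|\le2My$. So $w/|w|$ lies in the closed arc of normalised length $My$ centred at $z/|z|$. This arc meets at most two arcs $J\in\cD_n$, and their boxes cover $R(z,M)$. Take the one whose box has the larger mass. The bound on $\rho(z,z_J)$ follows from $y\le|J|\le2My$ and $|z-z_J|\lesssim My$.
\end{proof}

Where $V_\nu$ comes mostly from distant mass, its gradient is large. We control this region by the standard device of composing a superharmonic function with a concave one.

\begin{lemma}\label{lemkey}
There are absolute constants $c_0,C>0$ such that the following holds. Let $\nu\ne0$ be a finite positive measure on $\overline\D$ and $V=V_\nu$. Let $f$ be nondecreasing, $0\le f(x)\le\sqrt x$, and suppose that $\cL d_\nu\ge f(d_\nu)$. Then
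$$
\sum_{J\in\cD}f\bigl(c_0V(z_J)\bigr)\kappa(z,z_J)\le C\Bigl(V(z)+\sqrt{V(z)}\Bigr),\qquad z\in\D.
$$
\end{lemma}

\begin{proof}
Let $d\lambda(\zeta)=(1-|\zeta|^2)^{-2}dA(\zeta)$. Since $\lambda(T(J))\asymp1$, Harnack's inequality reduces the lemma to the estimate
\begin{equation}\label{keyint}
\int_\D f\bigl(2^{-11}V(\zeta)\bigr)\kappa(z,\zeta)\,d\lambda(\zeta)\lesssim V(z)+\sqrt{V(z)}.
\end{equation}
Put
$$
\Omega=\{\zeta\in\D:(1-|\zeta|^2)|\nabla V(\zeta)|\ge V(\zeta)/2\}.
$$

The function $K(\cdot,w)$ is harmonic if $|w|=1$. If $|w|<1$, it is a positive multiple of $1-\rho(\cdot,w)^2$ and so is superharmonic. Thus $V$ is smooth, positive and superharmonic, and
$$
-\Delta\sqrt V\ge\frac{|\nabla V|^2}{4V^{3/2}}\ge\frac{\sqrt V}{16(1-|\zeta|^2)^2}\,\chi_\Omega.
$$
A positive superharmonic function majorises the Green potential of its Riesz measure. Hence
\begin{equation}\label{onomega}
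\sqrt{V(z)}\ge\frac1{2\pi}\int_\D\log\frac1{\rho(z,\zeta)}\,\bigl(-\Delta\sqrt V\bigr)\,dA(\zeta)\gtrsim\int_\Omega\sqrt{V(\zeta)}\,\kappa(z,\zeta)\,d\lambda(\zeta).
\end{equation}
This bounds the part of the integral in \eqref{keyint} taken over $\Omega$.

Now let $\zeta\notin\Omega$, $y=1-|\zeta|$ and $R=R(\zeta,16)$. We claim that
\begin{equation}\label{near}
\nu(R)\ge yV(\zeta)/32.
\end{equation}
If $|\zeta|<1/2$, then $R=\overline\D$ and $V(\zeta)\le3\nu(R)$, so \eqref{near} holds. Let $|\zeta|\ge1/2$ and write $V=(1-|\zeta|^2)H$, where $H(\zeta)=\int|1-\bar w\zeta|^{-2}d\nu(w)$. If \eqref{near} fails, then $\nu(R)<y^2H/16$ at $\zeta$. Since $|1-\bar w\zeta|\ge y$ for all $w\in\overline\D$,
$$
|\nabla H|\le2\int\frac{d\nu(w)}{|1-\bar w\zeta|^3}\le\frac{2\nu(R)}{y^3}+\frac{2H}{16y}\le\frac H{4y}.
$$
Then $|\nabla V|\ge2|\zeta|H-2y|\nabla H|\ge H/2$, that is, $\zeta\in\Omega$. This proves \eqref{near}.

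By Lemma~\ref{lemcover}, for each $\zeta\notin\Omega$ there is $J$ with $\rho(\zeta,z_J)\le r(16)$ and $d_\nu(J)\ge2^{-11}V(\zeta)$. For this arc, $f(2^{-11}V(\zeta))\le\nu(T(J))/|J|$. So the part of the integral in \eqref{keyint} taken over $\D\setminus\Omega$ is at most
\begin{align*}
\sum_J\frac{\nu(T(J))}{|J|}\int_{\rho(\zeta,z_J)\le r(16)}\kappa(z,\zeta)\,d\lambda(\zeta)
&\lesssim\sum_J\frac{\nu(T(J))}{|J|}\kappa(z,z_J)\\
&\lesssim\sum_J\int_{T(J)}K(z,w)\,d\nu(w).
\end{align*}
The last sum is at most $V(z)$. Together with \eqref{onomega}, this gives \eqref{keyint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmchar}]
We may assume that $\Theta$ is not constant.

(a)$\Rightarrow$(b) Let $\Psi=\Theta\Theta_1$ have the WEP, and set $D=d_\Psi\ge d_\Theta$. Given $N$, there is $\eps>0$ such that every $T(J)$ contains $N$ disjoint closed pseudohyperbolic discs of radius $\eps$. If $D(J)$ exceeds a constant depending on $\eta_\Psi(\eps)$, then \eqref{lower} gives $|\Psi|<\eta_\Psi(\eps)$ on $T(J)$. Each of the discs then contains a zero of $\Psi$, so $\cL D(J)\ge N/2$. Thus $D$ is admissible.

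(b)$\Rightarrow$(a) Let $d_\Theta\le D$ and $\cL D\ge f(D)$, where $f$ is a gauge. Telescoping gives $\sum_{I\subset J}|I|\,\cL D(I)\le|J|D(J)$. So the measure
$$
\nu=\sigma_\Theta+\sum_{I\in\cD}|I|\,\cL D(I)\,\delta_{z_I}
$$
is finite, $d_\nu\le2D$, and $\cL d_\nu\ge\cL D\ge h(d_\nu)$ for the gauge $h(x)=\min(\sqrt x,f(x/2))$. Let $V=V_\nu$, and let $n_J$ be the integer part of $h(c_0V(z_J))^{1/2}$.

Whenever $n_J\ge1$, cut $T(J)$ into $n_J^2$ rectangles which are equal in polar coordinates, and mark their centres. Every point of $T(J)$ is within pseudohyperbolic distance $C/n_J$ of a marked point. By Lemma~\ref{lemkey}, the set $\Lambda$ of all marked points satisfies
$$
\sum_{w\in\Lambda}\kappa(z,w)\lesssim\sum_Jn_J^2\,\kappa(z,z_J)\lesssim V(z)+\sqrt{V(z)}.
$$
For $z=0$ this is the Blaschke condition. Let $B$ be the Blaschke product with zeros $\Lambda$. Then $V_{\Theta B}\lesssim V+\sqrt V$.

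Suppose that $z\in T(J)$ and $\rho(z,Z(\Theta B))>\eps$. Then $n_J\le C/\eps$. Since $h$ is unbounded, $V(z_J)$, and hence $V(z)$, is bounded by a constant independent of $z$. By \eqref{upper}, so is $\log|\Theta(z)B(z)|^{-1}$. Thus $\Theta B$ has the WEP.

(b)$\Rightarrow$(c) Choose a gauge $f$ with $\cL D\ge f(2D)$. We show that $e_n\le D$, going up from generation $n$. If this holds at $J_-$ and $J_+$, then in \eqref{rec} we have $a\le D(J)-\cL D(J)$ and $d_\Theta(J)+a\le2D(J)$. Hence $e_n(J)\le D(J)$. It follows that $\cE_f(\Theta)\le D(\T)$.

(c)$\Rightarrow$(b) Since $|J|e_n(J)\le e_n(\T)$, the limit $e=\lim e_n$ is finite everywhere. Let $x(J)=d_\Theta(J)+\frac12(e(J_-)+e(J_+))$. By \eqref{rec} and the continuity of $f$, we have $\cL e=f(x)$. The function $D=d_\Theta+e=x+f(x)$ satisfies $\cL D\ge f(x)$, and so it is admissible.
\end{proof}

\section{Proof of Theorem~\ref{thmsmooth} and Corollary~\ref{corarea}}\label{secsmooth}

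All our sufficient conditions come from one choice of admissible majorant.

\begin{lemma}\label{lemsuff}
Let $\Theta$ be inner, $\cF,\cG\subset\cD$, and $0<q<1$. Suppose that

{\rm (i)} $\sum_{J\in\cF}|J|+\sum_{J\in\cG}|J|^q<\infty$;

{\rm (ii)} $d_\Theta$ is bounded outside $\cF\cup\cG$;

{\rm (iii)} $\sum_{I\in\cF,\,I\subset J}|I|=o(|J|)$ as $|J|\to0$, $J\notin\cF\cup\cG$.

\noindent Then $\Theta$ is wepable.
\end{lemma}

\begin{proof}
Let
$$
X_N(J)=\frac1{|J|}\sum_{I\in\cF,\ I\subset J,\ |I|\le2^{-N}}|I|.
$$
By (i), $X_N$ decreases to $0$ pointwise. By (iii), the convergence is uniform outside $\cF\cup\cG$. Choose $N_1<N_2<\dots$ such that $X_{N_j}\le2^{-j}$ at $\T$ and outside $\cF\cup\cG$, and put $X=\sum_jX_{N_j}$. Then $X$ is finite, $X\le1$ outside $\cF\cup\cG$, and $\cL X\ge0$. Moreover,
$$
\cL X(J)=\card\{j:|J|\le2^{-N_j}\},\qquad J\in\cF,
$$
which tends to infinity as $|J|\to0$.

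Next choose $k_I>0$ such that $k_I\to\infty$ as $|I|\to0$ and $\sum_{I\in\cG}k_I|I|^q<\infty$. Put
$$
W(J)=|J|^{-q}\sum_{I\in\cG,\ I\subset J}k_I|I|^q.
$$
Then $W(J)\ge k_J$ on $\cG$. Also $W(J_-)+W(J_+)\le2^qW(J)$, so that $\cL W\ge(1-2^{q-1})W$.

Let $D=d_\Theta+X+W$, so that $\cL D\ge0$. On the set $\{\cL D\le N\}$ both $W$ and $\cL X$ are bounded. Hence this set contains only finitely many arcs of $\cF\cup\cG$. On its other arcs $d_\Theta+X$ is bounded. Thus $D$ is admissible, and Theorem~\ref{thmchar} applies.
\end{proof}

For example, let $\mu$ be supported on a Beurling--Carleson set $E$. Take $\cF=\{J:J\cap E\ne\varnothing\}$ and $\cG=\varnothing$. The quantities in (ii) and (iii) vanish, and we recover the sufficiency part of \cite[Theorem~1]{BNT}.

\begin{proof}[Proof of Theorem~\ref{thmsmooth}]
We use a Garsia-type oscillation, a familiar tool in the factorisation of smooth functions; compare \cite{Dy}. By H\"older's inequality we may assume that $p\le1$, and we may also assume that $s<1$. Let $P_z$ be the Poisson kernel, and put
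$$
u=|g|^p\ \text{ on }\T,\qquad a_J=|g(z_J)|^p,\qquad\beta(J)=\int_\T|g-g(z_J)|^pP_{z_J}\,dm.
$$
For every constant $\gamma$ we have $|g(z_J)-\gamma|^p\le\int|g-\gamma|^pP_{z_J}\,dm$, because $g-\gamma\in H^p$. Hence $\beta(J)\le2\int|g-\gamma|^pP_{z_J}\,dm$. Let $J\in\cD_n$ and $r=1-2^{-n}$. Take $\gamma=g(\xi)$ with $\xi\in J$, use that $P_{z_J}\lesssim P_{r\xi}$, and integrate in $\xi$. By \eqref{smooth},
$$
\sum_{J\in\cD_n}|J|\beta(J)\lesssim\int_\T\int_\T|g(\zeta\xi)-g(\xi)|^pP_r(\zeta)\,dm(\xi)\,dm(\zeta)\lesssim2^{-ns}.
$$

Set $\delta=s/4$. Let $\cG$ consist of the arcs with $\beta(J)>|J|^{2\delta}$, together with all arcs of generation less than a large number $n_0$. The arcs of $\cG\cap\cD_n$ have total length $O(2^{-2n\delta})$, so $\sum_{J\in\cG}|J|^{1-\delta}<\infty$. Let
$$
\cF=\{J\in\cD\setminus\cG:a_J\le|J|^\delta\}.
$$
For $I\in\cF$, the mean of $|g-g(z_I)|^p$ over $I$ is at most $C|I|^{2\delta}$. So, if $n_0$ is large enough,
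\begin{equation}\label{half}
u\le|I|^\delta+2C|I|^{2\delta}\le2^{\delta/2}|I|^\delta\quad\text{on at least half of }I.
\end{equation}
Since $\log u\in L^1(m)$, it follows that
$$
\sum_{I\in\cF}|I|\le2\sum_{n\ge0}\bigl|\{u\le2^{\delta/2-n\delta}\}\bigr|<\infty.
$$
Thus condition (i) of Lemma~\ref{lemsuff} holds.

Now let $J\notin\cF\cup\cG$, so that $a_J>|J|^\delta$ and $\beta(J)\le|J|^{2\delta}$. Write $g=\Theta F$ with $\Theta$ inner and $F$ outer, and let $\psi(x)=x-1-\log x\ge0$. Since $\int(\log u)P_{z_J}\,dm=p\log|F(z_J)|$, we have
\begin{multline}\label{ident}
\int_\T\psi\Bigl(\frac u{a_J}\Bigr)P_{z_J}\,dm+p\log\frac1{|\Theta(z_J)|}\\
=\frac1{a_J}\int_\T uP_{z_J}\,dm-1\le\frac{\beta(J)}{a_J}\le|J|^\delta.
\end{multline}
Both terms on the left are nonnegative. The bound on the second one, together with \eqref{lower}, gives (ii).

If $I\in\cF$ and $I\subset J$, then $|I|=2^{-k}|J|$ with $k\ge1$. By \eqref{half}, $u/a_J\le2^{-k\delta/2}$ on at least half of $I$. For every $x>0$, the number of $k\ge1$ with $x\le2^{-k\delta/2}$ is at most $C(\delta)\psi(x)$. So \eqref{ident} gives
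$$
\sum_{I\in\cF,\ I\subset J}|I|\le2C(\delta)\int_J\psi(u/a_J)\,dm\lesssim|J|^{1+\delta}.
$$
This is (iii), and $\Theta$ is wepable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corarea}]
Let $\cG=\{J:d_\Theta(J)>t\}$. If $t$ is large, then by \eqref{lower} we have $|\Theta|<c$ on $T(J)$ for all $J\in\cG$. So \eqref{areaeps} gives $\sum_{J\in\cG}|J|^{1-\eps}<\infty$, and Lemma~\ref{lemsuff} applies with $\cF=\varnothing$.

The fact that $\Theta'\in H^p$ implies \eqref{areaeps} is known (see \cite{IN} for singular functions), and we recall the reason. We may take $p<1$. The function $M(\xi)=\sup_r|\Theta'(r\xi)|$ belongs to $L^p$, and $1-|\Theta(r\xi)|\le(1-r)M(\xi)$ for almost every $\xi$. Thus $|\Theta(r\xi)|<1/2$ forces $1-r\ge1/(2M(\xi))$. For $c=1/2$ and $\eps=p$, the integral in \eqref{areaeps} is therefore at most $C(p)\int M^p\,dm$.
\end{proof}

\section{Atomic Measures and Wepable Functions}\label{secatom}

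For an integer $t\ge1$ consider the Cantor set
$$
E_t=\Bigl\{\sum_{k\ge1}a_k2^{-k}:a_k\in\{0,1\},\ a_k=0\text{ for }k\equiv1\ (\mathrm{mod}\ t+1)\Bigr\}.
$$
Let $\cK_{t,n}$ be the family of arcs in $\cD_n$ which meet $E_t$. If $t+1$ divides $n$, exactly one half of each arc of $\cK_{t,n}$ belongs to $\cK_{t,n+1}$. Otherwise both halves do. Hence
\begin{equation}\label{count}
\card\cK_{t,n}\le2^{nt/(t+1)},
\end{equation}
and $E_t$ is a Beurling--Carleson set.

\begin{lemma}\label{lemcantor}
Let $D$ be admissible. For all sufficiently large $t$ and all $n\ge0$, there is $J\in\cK_{t,n}$ with $D(J)<2t$.
\end{lemma}

\begin{proof}
Take $t>D(\T)$ so large that $\cL D\ge1$ wherever $D\ge t$. Let $x_k$ be the minimum of $D$ on $\cK_{t,k}$. We always have $x_k\ge x_{k+1}/2$. If $t+1$ does not divide $k$ and $x_{k+1}\ge t$, then $D\ge t$ on $\cK_{t,k}$, and so $x_k\ge x_{k+1}+1$.

Suppose that $x_n\ge2t$, and let $k$ decrease from $n$ to $0$. At the first multiple of $t+1$ below $n$ our lower bound drops from $2t$ to $t$. The next $t$ steps raise it to $2t$ again, and this pattern repeats. Hence $D(\T)=x_0\ge t$, a contradiction.
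\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmatom}]
(c)$\Rightarrow$(a),\,(b) In both cases $\sigma_\Theta=\sum b_k\delta_{w_k}$ with $w_k\in\overline\D$. Let $\cG=\{J:d_\Theta(J)>1\}$. If $J\in\cG\cap\cD_n$, then $\sum_{w_k\in Q(J)}\min(1,2^nb_k)\ge1$. The boxes of one generation are disjoint, so
$$
\sum_{J\in\cG}|J|^q\le\sum_k\sum_{n\ge0}2^{-nq}\min(1,2^nb_k)\le C(q)\sum_kb_k^q<\infty.
$$
Apply Lemma~\ref{lemsuff} with $\cF=\varnothing$.

(a)$\Rightarrow$(c) and (b)$\Rightarrow$(c) Suppose that (c) fails, and let
$$
A_n=\{k:2^{-n-1}<b_k\le2^{-n}\}.
$$
For every $t$ there are infinitely many $n$ with $\card A_n\ge4t\,2^{nt/(t+1)}$, since otherwise (c) would hold for $t/(t+1)<q<1$. Choose such numbers $n=n_t$ with $n_1<n_2<\dots$. By \eqref{count}, we can choose distinct points $\xi_k\in\T$, $k\ge1$, so that each $J\in\cK_{t,n_t}$ contains at least $4t$ points $\xi_k$ with $k\in A_{n_t}$.

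Let $\Theta$ be either the singular function with measure $\sum b_k\delta_{\xi_k}$, or the Blaschke product with zeros $(1-b_k)\xi_k$. Then $d_\Theta\ge2t$ on $\cK_{t,n_t}$ for every $t$. By Lemma~\ref{lemcantor} and Theorem~\ref{thmchar}, $\Theta$ is not wepable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propsharp}]
Let $U$ be the singular function with a single atom of mass $b$ at $\zeta$. Its exponent is purely imaginary on $\T$, so
$$
|U(e^{i\tau}\xi)-U(\xi)|\le2\min\Bigl(1,\frac{b|\tau|}{|\zeta-\xi|\,|\zeta-e^{i\tau}\xi|}\Bigr).
$$
For $0<\alpha<1/2$, the inequality $\min(1,x)\le x^{1-\alpha}$ gives
\begin{equation}\label{oneatom}
\int_\T|U(e^{i\tau}\xi)-U(\xi)|\,dm(\xi)\le C(\alpha)b^{1-\alpha}|\tau|^\alpha\le C(\alpha,\omega)b^{1-\alpha}\omega(|\tau|).
\end{equation}

Given $t$ and $n$, let $\mu_t$ have one atom of mass $b=2t\,2^{-n}$ in $J\cap E_t$ for each $J\in\cK_{t,n}$. Take $\alpha=1/(2t+2)$. By \eqref{count}, both $b^{1-\alpha}\card\cK_{t,n}$ and $\|\mu_t\|$ tend to $0$ as $n\to\infty$. Fix $n=n_t$ so large that the right-hand sides of \eqref{oneatom}, summed over the atoms of $\mu_t$, give at most $2^{-t}\omega(|\tau|)$, and that
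$$
\|\mu_t\|\le2^{-t},\qquad\int_\T\log\Bigl(1+\frac{8\|\mu_t\|}{\dist(\xi,E_t)^2}\Bigr)\,dm(\xi)\le2^{-t}.
$$
The last inequality can be arranged by dominated convergence.

Let $\mu=\sum_t\mu_t$ and $S=S_\mu$. The increment of a product of unimodular functions is at most the sum of their increments. This gives the required bound by $\omega$. Next,
$$
|S'(r\xi)|\le2\int_\T\frac{d\mu(\zeta)}{|\zeta-r\xi|^2}\le\sum_t\frac{8\|\mu_t\|}{\dist(\xi,E_t)^2},
$$
and $S'\in\mathcal N$ because $\log(1+x)$ is subadditive. Finally, $d_S\ge2t$ on $\cK_{t,n_t}$ for all $t$, so $S$ is not wepable by Lemma~\ref{lemcantor} and Theorem~\ref{thmchar}.
\end{proof}

\section{Sharp Invertibility and Wepable Functions}\label{secsip}

We first build a dyadic model of the example.

\begin{lemma}\label{lemmodel}
There is a family $\cA\subset\cD$ such that $\nu=\sum_{I\in\cA}|I|\delta_{z_I}$ is a finite measure and

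{\rm (a)} $d_\nu\le4$ outside $\cA$;

{\rm (b)} For every $\eps>0$ there is $r<1$ such that $d_\nu(I)\ge\eps$ implies $\rho(z_I,z_H)\le r$ for some $H\in\cA$;

{\rm (c)} $d_\nu$ has no admissible majorant.
\end{lemma}

\begin{proof}
Let $(t_j,L_j)_{j\ge1}$ list all pairs of numbers from $\{2,4,8,\dots\}$. The integers $n_j$ will be chosen below. Fix $j$ and write $t,L,n$ for $t_j,L_j,n_j$. In each $J\in\cK_{t,n}$ choose dyadic arcs $J^{**}\subset J^*\subset J$ with
$$
|J^*|=|J|/t,\qquad|J^{**}|=|J^*|/L.
$$
Let $\cA_j$ consist, for all these $J$, of the dyadic arcs $I$ with $J^{**}\subsetneq I\subset J^*$ and the dyadic arcs $I\subset J^{**}$ with $|I|>2^{-L}|J^{**}|$. The arcs coming from one $J$ have total length at most $2|J^*|+L|J^{**}|=3|J^*|$.

Let $d_j$ be the density of $\sum_{I\in\cA_j}|I|\delta_{z_I}$. If $I\notin\cA_j$ and $d_j(I)>0$, then $I$ contains some arc $J^*$, and there are two possibilities:
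\begin{align}
J^*\subset I\subset J,&\qquad d_j(I)\le3|J^*|/|I|;\label{case1}\\
I\in\cK_{t,k},\ k\le n,&\qquad d_j(I)\le\frac3t\,2^{-\lfloor(n-k)/(t+1)\rfloor}.\label{case2}
\end{align}
So $d_j\le3$ outside $\cA_j$. If $d_j(I)\ge\eps$ in \eqref{case2}, then $t$, and therefore also $n-k$, is bounded in terms of $\eps$. Consequently, every $I\in\cD$ with $d_j(I)\ge\eps$ contains an arc $H\in\cA_j$ with $|H|\ge c(\eps)|I|$, where $c(\eps)>0$ does not depend on $j$.

Set $N_0=0$. Given $N_{j-1}$, use \eqref{case2} to choose $n_j>N_{j-1}$ so large that $d_j\le2^{-j}$ on all arcs of generation at most $N_{j-1}$. Then choose $N_j$ larger than the generations of all arcs of $\cA_j$. The families $\cA_j$ are disjoint. Let $\cA$ be their union. Then $\|\nu\|\le1$, and
$$
d_\nu(I)\le d_j(I)+2^{-j},\qquad I\in\cD_k,\quad N_{j-1}\le k<N_j.
$$
This gives (a). It also gives (b), because the inequality $2^{-j}>\eps/2$ concerns only finitely many arcs $I$.

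To prove (c), suppose that $d_\nu\le D$ and $\cL D\ge f(D)$ for a gauge $f$. Choose $j$ such that Lemma~\ref{lemcantor} applies to $t=t_j$ and such that $L=L_j$ satisfies $f(L/2)\ge4t^2$. Let $J\in\cK_{t,n_j}$. On the first $L/2$ generations of subarcs of $J^{**}$ we have $D\ge d_j\ge L/2$. Therefore
$$
D(J)\ge\frac{D(J^{**})}{tL}\ge\frac{(L/2)f(L/2)}{tL}\ge2t.
$$
This contradicts Lemma~\ref{lemcantor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsip}]
Take $\cA$ and $\nu$ from Lemma~\ref{lemmodel}, and let $V=V_\nu$. Since $\cL d_\nu=1$ on $\cA$, property (a) allows us to apply Lemma~\ref{lemkey} with $f=\chi_{(4,\infty)}$. Let $\cA'=\{J:c_0V(z_J)>4\}$. It follows that the points $z_J$, $J\in\cA\cup\cA'$, are the zeros of a Blaschke product $B$ with
$$
V_B\lesssim V+\sqrt V.
$$
As $\sigma_B\ge\nu$, property (c) and Theorem~\ref{thmchar} show that $B$ is not wepable.

By \eqref{upper}, it remains to show that for every $\eps>0$ the distance $\rho(z,Z(B))$ stays away from $1$ on the set $\{V\ge\eps\}$. By Harnack's inequality, there is a constant $C_1$ such that $V\le C_1$ on $T(J)$ for all $J\notin\cA'$. Put $M=\max(1,16C_1/\eps)$. Let $V(z)\ge\eps$ and $y=1-|z|$. Discarding a compact set of points $z$, we may assume that $My<1$.

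Let $z'=(1-My)z/|z|$, so that $\rho(z,z')$ is bounded away from $1$ in terms of $M$. If $V(z')>C_1$, then the set $T(J)$ containing $z'$ contains a zero of $B$, and we are done. Suppose that $V(z')\le C_1$. For $w\notin R(z,M)$ we have $|1-\bar wz'|\le2|1-\bar wz|$, and so $K(z,w)\le(8/M)K(z',w)$. Such points $w$ contribute at most $8C_1/M\le\eps/2$ to $V(z)$. Since $K(z,w)\le2/y$ for all $w$, we obtain $\nu(R(z,M))\ge\eps y/4$. Lemma~\ref{lemcover} now gives an arc $I$ with $\rho(z,z_I)\le r(M)$ and $d_\nu(I)\ge\eps/(16M)$. Property (b) finishes the proof.
\end{proof}

\section{The Complexity of the Set of Wepable Functions}\label{secborel}

Let $\Sigma$ be the countable set of all nonempty, finite, nondecreasing sequences $s=(L_1,\dots,L_n)$ with terms in $\{2,4,8,\dots\}$. Label the arcs $[2^{-k},2^{-k+1})$, $k\ge1$, bijectively as $I_s$, $s\in\Sigma$.

We use two operations on a family of dyadic arcs of equal length. To \emph{split it $L$ times} is to replace each arc by its $2^L$ dyadic subarcs lying $L$ generations below. To \emph{shrink it by $M$}, where $M$ is a power of two, is to replace each arc $J$ by its leftmost subarc of length $|J|/M$.

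Fix $s=(L_1,\dots,L_n)$. Split the family $\{I_s\}$ a total of $L_1/|I_s|$ times, and call the result $\cU_n$. For $j=n,n-1,\dots,1$, obtain $\cU_{j-1}$ by shrinking $\cU_j$ by $2^jL_j$ and then splitting it $L_j$ times. Let $\cB_j(s)$ be the family of the arcs which get halved in this last splitting. They occupy $L_j$ consecutive generations. Finally, let $\mu_s$ have an atom of mass $L_1|J|$ at the left endpoint of each $J\in\cU_0$. Its density is $L_1$ on $\cU_0$ and $1/2$ on $\cU_1$, so $\|\mu_s\|\le|I_s|$.

For $\cS\subset\Sigma$, let $\Theta_\cS$ be the singular inner function with measure $\sum_{s\in\cS}\mu_s$.

\begin{lemma}\label{lemcode}
The function $\Theta_\cS$ is wepable if and only if there is a sequence $(\tau_i)_{i\ge1}$ of positive numbers such that
\begin{equation}\label{star}
\text{every }(L_1,\dots,L_n)\in\cS\text{ satisfies }L_i<\tau_i\text{ for some }i\le n.
\end{equation}
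\end{lemma}

\begin{proof}
Suppose that $\Theta_\cS$ is wepable. Let $D$ be a majorant of its density with $\cL D\ge f(D)$ for a gauge $f$. Fix $t\ge1$ with $f(t)\ge1$, and choose
$$
\tau_i>\max(t,D(\T))\quad\text{such that}\quad f(\tau_i/2)\ge2^{i+1}t.
$$
Assume that some $s\in\cS$ has $L_i\ge\tau_i$ for all $i\le n$. Then $D\ge L_1\ge t$ on $\cU_0$. Suppose that $D\ge t$ on $\cU_{i-1}$, and go up through the generations of $\cB_i(s)$. The minimum of $D$ grows by at least $1$ in each of the first $L_i/2$ steps. It then grows by at least $f(L_i/2)$ in each of the other $L_i/2$ steps. It thus reaches $2^iL_it$, and so $D\ge t$ on $\cU_i$. By induction, $D\ge t$ on $\cU_n$. Going up through the initial splitting in the same way, we get $D(I_s)\ge L_1/|I_s|$. Hence $D(\T)\ge L_1\ge\tau_1$, a contradiction. So \eqref{star} holds.

Conversely, assume \eqref{star}, and choose for each $s\in\cS$ an index $i=i(s)$ with $L_i<\tau_i$. Let $X$ be the density of
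$$
\nu=\sum_{s\in\cS}\Bigl(\mu_s+2^{i(s)}\sum_{j\le i(s)}\ \sum_{J\in\cB_j(s)}|J|\delta_{z_J}\Bigr).
$$
Fix $s\in\cS$ and $i=i(s)$. The function $X$ takes a constant value $x_j$ on $\cU_j$, and
$$
x_0=L_1,\qquad x_j=\frac{x_{j-1}+2^iL_j}{2^jL_j},\quad1\le j\le i.
$$
Thus $x_1=\frac12+2^{i-1}$, and by induction $x_j\le2^{i-j+1}$ for $1\le j\le i$. In particular $x_i\le2$. All the mass of $\nu$ in $Q(I_s)$ lies in the boxes $Q(J)$, $J\in\cU_i$. So $X\le2$ on every dyadic subarc of $I_s$ which is at least as long as the arcs of $\cU_i$. Summing over $s$, we see that $\nu$ is finite and that $X\le2$ on the arcs $[0,2^{-k})$.

It follows that each $J\in\cD$ is of at least one of the following types:

(1) $X(J)\le2$;

(2) $J\in\cB_j(s)$ with $s\in\cS$ and $j\le i=i(s)$;

(3) $X(J_+)=0$.

\noindent Indeed, type (3) covers the arcs of zero density, the arcs halved during a shrinking, and the subarcs of the arcs of $\cU_0$. For type (2) we have
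$$
\cL X(J)=2^i,\qquad X(J)\le x_{j-1}+2^iL_j\le2^{i+1}\tau_i.
$$
For type (3), the inequality $X(J_-)\le2X(J)$ gives
$$
\cL\sqrt X(J)\ge(1-2^{-1/2})\sqrt{X(J)}.
$$
Moreover $\cL X\ge0$ everywhere, and hence $\cL\sqrt X\ge0$ by concavity. Let $D=X+\sqrt X$. For each of the three types, a bound on $\cL D(J)$ implies a bound on $X(J)$. So $D$ is an admissible majorant of the density of $\Theta_\cS$, and $\Theta_\cS$ is wepable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmborel}]
Fix $\eps,\delta\in(0,1)$ and $z\in\D$. The inner functions $\Psi$ which satisfy $|\Psi(z)|\ge\delta$ or vanish somewhere in $\{w:\rho(z,w)\le\eps\}$ form a closed set. Intersect these sets over all $z$, take the union over rational $\delta$, and then intersect over rational $\eps$. The result is the set of functions with the WEP, which is therefore Borel. Multiplication is continuous, so the wepable functions form the projection of a Borel set of pairs $(\Theta,\Theta_1)$. Hence they form an analytic set. The same is true of the wepable singular functions, since the zero-free inner functions form a closed set by Hurwitz's theorem.

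Consider the trees on $\{2,4,8,\dots\}$, that is, the sets of finite sequences of these numbers which are closed under taking initial segments. Give the space of trees the product topology. The trees having an infinite branch form a complete analytic set \cite[27.1]{Ke}. For a tree $Y$, let $\cS(Y)$ be the set of those $(L_1,\dots,L_n)\in\Sigma$ for which there is no $(v_1,\dots,v_n)\in Y$ with $v_i\le L_i$ for all $i$. Whether a given $s$ belongs to $\cS(Y)$ is decided by finitely many nodes, and $\sum_s\|\mu_s\|<\infty$. Hence the map $Y\mapsto\Theta_{\cS(Y)}$ is continuous.

If $Y$ has an infinite branch $(\tau_i)$, then $\cS(Y)$ satisfies \eqref{star} with this sequence. Conversely, suppose that $\cS(Y)$ satisfies \eqref{star}. Increasing the numbers $\tau_i$, we may assume that they form a nondecreasing sequence in $\{2,4,8,\dots\}$. Then $(\tau_1,\dots,\tau_n)\in\Sigma\setminus\cS(Y)$ for all $n$. So the finitely branching tree $\{v\in Y:v_i\le\tau_i\text{ for all }i\}$ is infinite, and it has an infinite branch by K\"onig's lemma.

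By Lemma~\ref{lemcode}, the singular inner function $\Theta_{\cS(Y)}$ is wepable if and only if $Y$ has an infinite branch. Both sets in the theorem are therefore complete analytic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} A. Borichev, \emph{Generalized Carleson--Newman inner functions}, Math. Z. \textbf{275} (2013), 1197--1206; arXiv:1203.4731.

\bibitem{BNOT} A. Borichev, A. Nicolau, M. Ouna\"{\i}es, P. J. Thomas, \emph{Sharp invertibility in quotient algebras of $H^\infty$}, J. Funct. Anal. \textbf{290} (2026), 111417. Cited from arXiv:2501.05143.

\bibitem{BNT} A. Borichev, A. Nicolau, P. J. Thomas, \emph{Wepable inner functions}, arXiv:1508.01336; published as \emph{Weak embedding property, inner functions and entropy}, Math. Ann. \textbf{368} (2017), 987--1015. Statement numbers refer to the preprint.

\bibitem{Dy} K. M. Dyakonov, \emph{Besov spaces and outer functions}, Michigan Math. J. \textbf{45} (1998), 143--157.

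\bibitem{GMN} P. Gorkin, R. Mortini, N. Nikolski, \emph{Norm controlled inversions and a corona theorem for $H^\infty$-quotient algebras}, J. Funct. Anal. \textbf{255} (2008), 854--876.

\bibitem{IN} O. Ivrii, A. Nicolau, \emph{Beurling--Carleson sets, inner functions and a semilinear equation}, Anal. PDE \textbf{17} (2024), 2585--2618.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KL} A. S. Kechris, A. Louveau, \emph{Descriptive Set Theory and the Structure of Sets of Uniqueness}, London Math. Soc. Lecture Note Series 128, Cambridge University Press, 1987.

\bibitem{TW} B. A. Taylor, D. L. Williams, \emph{Ideals in rings of analytic functions with smooth boundary values}, Canad. J. Math. \textbf{22} (1970), 1266--1283.

\end{thebibliography}

\end{document}
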